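\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\lef}{\mathtt{left}}
\newcommand{\ri}{\mathtt{right}}
\newcommand{\aifl}{\mathtt{aifl}_f}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\suf}{\mathit{suf}}
\newcommand{\pat}{\mathit{pat}}
\newcommand{\free}{\mathit{free}}
\newcommand{\val}{\mathit{val}}
\newcommand{\curr}{\mathit{curr}}
\newcommand{\ud}{\mathit{ud}}
\newcommand{\fequiv}{\equiv_f}

\title{What You May Forget When Transforming Datawords}
\author{Claude}
\date{Autonomous unpublished manuscript}

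\begin{document}
\maketitle

\begin{abstract}
Streaming String Register Transducers (SSRTs) read a data word once,
keep finitely many data values in registers and assemble their output
in copyless variables. Praveen characterized the transductions that
they implement, under origin semantics, by four machine independent
properties. We give a short and self-contained proof of this theorem.

Two observations replace most of the original argument. First, a data
value that a prefix can forget may be exchanged with a new one in the
rest of the input, and the only effect is the same exchange in the part
of the output originating there. This reduces the problem to a finite
alphabet. Second, the outputs needed for different suffixes can share
their variables. If two variables are concatenated whenever they always
appear side by side, then a count over pairs of suffixes bounds the
number of variables.
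\end{abstract}

\section{Introduction}

A program that rearranges a list in one pass typically compares a few
data items for equality and moves whole sublists around without
duplicating them. Alur and \v{C}ern\'y modelled such programs by
streaming transducers \cite{AC2011}. The version in which data values
can only be tested for equality is called a Streaming String Register
Transducer (SSRT) \cite{Praveen2020}. To learn such a device from
examples, or to show that none exists for a given task, one wants a
criterion that mentions only inputs and outputs, as the Myhill--Nerode
theorem does for regular languages.

Praveen \cite{Praveen2020} found such a criterion under origin
semantics, where each output symbol is labelled with the input position
that produced it. A transduction $f$ is implemented by a SSRT exactly
when it is invariant under permutations, does not peek at future data,
has linear blow up, and a certain equivalence relation $\fequiv$ has
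finite index. The proof has two heavy parts. One tracks the
\emph{influencing} data values of the prefix read so far. It needs
equalizing schemes to align different prefixes, and long case analyses
to show that the influencing values of equivalent prefixes evolve
alike. The other makes the transducer copyless, by means of dependency
trees that are extended, shortened and trimmed at every step.

\paragraph*{Contributions}
We prove the same theorem, for the same model and the same relation
$\fequiv$, without either part. The proof has three steps and invokes no
outside result.
\begin{enumerate}
\item We remove the permutation and the influencing values from the
  definition of $\fequiv$. What remains is a right congruence $\sim$,
  and $\fequiv$ has finite index iff every word is $\sim$-equivalent to
  a word of bounded length (Lemma~\ref{lem:short}). Influencing values
  play no role after this point.
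\item We rewrite the input over a fixed finite set of data values,
  reusing a value as soon as it is needed and can be forgotten. The
  output on the original input can be read off from the output on the
  rewritten one (Lemma~\ref{lem:naming}). Both this step and the first
  rest on one fact about exchanging two values
  (Lemma~\ref{lem:forget}).
\item Over the resulting finite alphabet, we keep one word of variables
  for each kind of suffix, and merge variables greedily. Any two of
  these words share only boundedly many infixes, which bounds the number
  of variables (Lemma~\ref{lem:count}).
\end{enumerate}
Unlike the construction in \cite{Praveen2020}, ours may keep values in
registers that are not influencing. The theorem makes no claim about the
number of registers.

\paragraph*{Related Works}
The theorem and the definitions in its statement are from
\cite{Praveen2020}, which has the only earlier proof known to us. Our
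Section~\ref{sec:forward} simplifies the comparison of configurations
used there. Memorable values were introduced for data languages in
\cite{BLP2010}.

Factored outputs, and the rule for updating their left blocks, are due
to Boja\'nczyk \cite{Bojanczyk2014}, who characterized streaming
transducers with origins over finite alphabets. Our third step could be
deduced from his theorem. Its proof, however, relies on the equivalence
of several transducer models \cite{AC2010}, which is where copying gets
eliminated, so we give a direct construction. Postponing concatenations
and recording them in the control state is an established way to avoid
copying; see \cite{AFT2012,CD2022} and the dependency trees of
\cite{Praveen2020}. We have not seen the pairwise invariant of
Definition~\ref{def:layout} used for this purpose.

Imitating a run of a register automaton with finitely many reusable data
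values goes back to Kaminski and Francez \cite{KF1994}. Our first step
follows the point of view of nominal automata \cite{BKL2014}: the bound
on lengths says that the quotient by $\sim$ is orbit finite, and the
forgettable values are those outside the support of a class.

\section{Preliminaries}
\label{sec:prelim}

Fix an infinite set $D$ of \emph{data values} and finite alphabets
$\Sigma$ and $\Gamma$. A \emph{data word} is a word over
$\Sigma\times D$. We write $|w|$ for the length of $w$, $w[i,j]$ for its
infix from position $i$ to position $j$, and $\epsilon$ for the empty
word. A \emph{transduction} $f$ maps each data word $w$ to a word $f(w)$
of triples $(\gamma,d,o)$, where $\gamma\in\Gamma$, $d\in D$, and the
\emph{origin} $o$ is a position of $w$. In particular
$f(\epsilon)=\epsilon$. A \emph{permutation} is a bijection of $D$. It
acts on words and other objects by renaming the data values in them.
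The transduction $f$
\begin{itemize}
\item is \emph{invariant under permutations} if $f(\pi(w))=\pi(f(w))$
  for all $\pi$ and $w$;
\item is \emph{without data peeking} if, for each triple $(\gamma,d,o)$
  of each $f(w)$, the value $d$ occurs in $w[1,o]$;
\item has \emph{linear blow up} if, for some constant $K$, no $f(w)$ has
  more than $K$ triples with the same origin.
\end{itemize}

Let $w[d/d']$ be $w$ with each occurrence of $d$ changed to $d'$. The
value $d'$ is a \emph{safe replacement} for $d$ in $w$ if this change
preserves which positions carry equal values. So either $w[d/d']=w$, or
$d'$ does not occur in $w$ and $w[d/d']$ is the image of $w$ under the
permutation that exchanges $d$ and $d'$.

\paragraph*{Streaming String Register Transducers}
\begin{definition}[\cite{Praveen2020}]
A SSRT has finite sets $Q$ of states, $R$ of registers and $X$ of
variables. An \emph{expression} is a word over
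$X\cup(\Gamma\times(R\cup\{\curr\}))$. The SSRT has an initial state, a
partial output function $O$ from states to expressions, and finitely
many transitions $(q,\sigma,\phi,q',R',\ud)$. Here $q,q'\in Q$,
$\sigma\in\Sigma$, $R'\subseteq R$, the guard $\phi$ is a Boolean
combination of tests $r^{=}$ and $r^{\ne}$ with $r\in R$, and the update
$\ud$ assigns an expression to each variable. We require the SSRT to be
\begin{itemize}
\item \emph{deterministic}: distinct transitions with the same $q$ and
  $\sigma$ have mutually exclusive guards;
\item \emph{copyless}: a variable occurs at most once in each $O(q)$,
  and at most once in all the expressions of an update taken together.
\end{itemize}
\end{definition}

At the start, registers are undefined and variables are empty. Suppose
the $i$th input symbol is $(\sigma,d)$. The test $r^{=}$ holds if $r$
contains $d$, and $r^{\ne}$ is its negation. The SSRT takes the
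transition for its current state and $\sigma$ whose guard holds. It
moves to $q'$, stores $d$ in the registers of $R'$, and sets each
variable $x$ to the value of $\ud(x)$. Expressions are evaluated with the
contents from before the step: a variable stands for its content,
$(\gamma,\curr)$ for $(\gamma,d,i)$, and $(\gamma,r)$ for
$(\gamma,d',i)$, where $d'$ is the content of $r$.\footnote{The SSRT we
construct never evaluates an undefined register. In
Section~\ref{sec:forward}, such a register can be taken to yield a dummy
value fixed by all permutations.} If the run ends in $q$, the output is
the value of $O(q)$ under the final contents, with $d$ and $i$ taken
from the last input symbol. The SSRT \emph{implements} $f$ if its output
on every $w$ is $f(w)$.

\begin{example}[\cite{Praveen2020}]
\label{ex:running}
Let $f$ copy its input when the first and last data values agree, and
reverse it otherwise. Each output symbol originates at the position it
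is copied from. One register for the first value and two variables, one
for each direction, suffice to implement $f$.
\end{example}

Section~\ref{sec:forget} defines $\fequiv$, reformulates the finiteness
of its index and states the theorem. Section~\ref{sec:reverse} constructs
a SSRT from a transduction with the four properties, and
Section~\ref{sec:forward} derives the four properties from a SSRT.

\section{Which Data Values a Prefix Can Forget}
\label{sec:forget}

Cutting the input in two cuts the output into pieces that originate
alternately on the two sides. Factored outputs hide the pieces of one
side.

\begin{definition}[Factored outputs \cite{Bojanczyk2014,Praveen2020}]
Take $f(uv)$. Replacing each maximal nonempty infix of triples with
origins in $u$ by the symbol $\lef$ gives $f(\underline{u}\mid v)$.
Doing this instead for $v$, with the symbol $\ri$, gives
$f(u\mid\underline{v})$. Doing it for both $u$ and $v$ in $f(uwv)$ gives
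$f(\underline{u}\mid w\mid\underline{v})$. A subscript $z$ on $f$ means
that $z$ is added to all origins. We abbreviate
\[
  \pre_u(v)=f(u\mid\underline{v})
  \qquad\text{and}\qquad
  \suf_u(v)=f_{-|u|}(\underline{u}\mid v).
\]
The \emph{left blocks} of $\pre_u(v)$ are its maximal nonempty infixes
of triples.
\end{definition}

Thus $\suf_u(v)$ counts origins from the start of $v$. To recover
$f(uv)$ from it, add $|u|$ to the origins and replace the $j$th $\lef$ by
the $j$th left block of $\pre_u(v)$, for each $j$.

\begin{definition}[Influencing values \cite{Praveen2020}]
Let $u$ be a data word and $d$ a data value.
\begin{itemize}
\item $d$ is \emph{memorable} in $u$ if
  $f(\underline{u[d/d']}\mid v)\ne f(\underline{u}\mid v)$ for some $v$
  and some safe replacement $d'$ for $d$ in $u$.
\item $d$ is \emph{vulnerable} in $u$ if
  $\pre_{uw}(v[d/d'])\ne\pre_{uw}(v)$ for some $w$ not containing $d$,
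  some $v$, and some safe replacement $d'$ for $d$ in $uwv$.
\end{itemize}
A value is \emph{influencing} if it is memorable or vulnerable. The list
$\aifl(u)$ consists of the influencing values of $u$ in the order of
their last occurrences, each marked as memorable, vulnerable or both.
\end{definition}

We only use $\aifl(u)$ when $f$ is invariant under permutations and
without data peeking. Corollary~\ref{cor:ifl} shows that the influencing
values then do occur in $u$.

\begin{definition}
\label{def:equiv}
We write $u\sim u'$ if
\begin{enumerate}
\item[(a)] $\suf_u(v)=\suf_{u'}(v)$ for all $v$, and
\item[(b)] for all $w,v_1,v_2$, we have
  $\pre_{uw}(v_1)=\pre_{uw}(v_2)$ iff $\pre_{u'w}(v_1)=\pre_{u'w}(v_2)$.
\end{enumerate}
We write $u_1\fequiv u_2$ if there is a permutation $\pi$ with
$u_1\sim\pi(u_2)$ and $\aifl(u_1)=\aifl(\pi(u_2))$.
\end{definition}

This is the relation $\fequiv$ of \cite{Praveen2020}. Items (a) and (b)
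are the first and third conditions there, with the offset $|u_1|-|u_2|$
split between the two sides of (a).

\begin{proposition}
\label{prop:basic}
The relation $\sim$ is an equivalence, and $u\sim u'$ implies
$uw\sim u'w$. If $f$ is invariant under permutations, then for every
permutation $\pi$,
\[
  \pre_{\pi(u)}(\pi(v))=\pi(\pre_u(v)),\qquad
  \suf_{\pi(u)}(\pi(v))=\pi(\suf_u(v)),
\]
$\aifl(\pi(u))=\pi(\aifl(u))$, and $u\sim u'$ implies
$\pi(u)\sim\pi(u')$. In particular, $\fequiv$ is an equivalence.
\end{proposition}
\begin{proof}
That $\sim$ is an equivalence is clear. We get $\suf_{uw}(v)$ from
$\suf_u(wv)$ by turning the triples with origin at most $|w|$ into
$\lef$, fusing adjacent $\lef$s and subtracting $|w|$ from the other
origins. So (a) passes from $u,u'$ to $uw,u'w$. Item (b) for $uw,u'w$ is
a special case of (b) for $u,u'$.

Permutations leave origins alone, so they commute with factoring. This
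gives the displayed equations. Applying $\pi$ to every word and value in
the definitions of $\aifl$ and $\sim$ gives the next two claims. Finally,
``$u\sim u'$ and $\aifl(u)=\aifl(u')$'' is an equivalence preserved by
permutations, and $\fequiv$ is this equivalence taken up to permutation.
\end{proof}

In Example~\ref{ex:running}, every nonempty word is $\sim$-equivalent to
its first symbol. All other data values can therefore be removed from a
prefix without changing its class. We give this phenomenon a name.

\begin{definition}
A data value $d$ is \emph{forgettable} in $u$ if $u\sim s$ for some data
word $s$ in which $d$ does not occur.
\end{definition}

The next lemma says that a suffix cannot tell a forgettable value from a
new one.

\begin{lemma}
\label{lem:forget}
Let $f$ be invariant under permutations and without data peeking.
Suppose $d$ is forgettable in $u$, $e$ does not occur in $u$, and $\tau$
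exchanges $d$ and $e$. Then for every $v$:
\begin{enumerate}
\item $\tau(u)\sim u$;
\item $\pre_u(\tau(v))=\pre_u(v)$;
\item $f(u\,\tau(v))$ is obtained from $f(uv)$ by applying $\tau$ to the
  triples with origin in $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $s\sim u$ not containing $d$. If $e$ occurs in $s$, exchange $e$
with a value other than $d$ that occurs in neither $u$ nor $s$. This
exchange fixes $u$, so the image of $s$ is still equivalent to $u$. We
may thus assume that $s$ contains neither $d$ nor $e$, and so
$\tau(s)=s$.

Now $\tau(u)\sim\tau(s)=s\sim u$, which is item~1. As there is no data
peeking, all values in $\pre_s(v)$ occur in $s$. Hence
$\pre_s(v)=\tau(\pre_s(v))=\pre_s(\tau(v))$, and (b) transfers this
equality from $s$ to $u$, which is item~2. By item~1,
$\suf_u(\tau(v))=\suf_{\tau(u)}(\tau(v))=\tau(\suf_u(v))$. Filling in the
left blocks, which are unchanged by item~2, gives item~3.
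\end{proof}

\begin{corollary}
\label{cor:ifl}
Let $f$ be invariant under permutations and without data peeking. If
$u\sim s$, then every influencing value of $u$ occurs in $s$.
\end{corollary}
\begin{proof}
Suppose $d$ does not occur in $s$. In the definitions of memorable and
vulnerable, we need only consider replacements that change the word. For
these, $d'$ is new and the replacement is the exchange $\tau$ of $d$ and
$d'$. Since $d$ is forgettable in $u$, item~1 of Lemma~\ref{lem:forget}
shows that $d$ is not memorable. If $w$ does not contain $d$, then $d$ is
forgettable in $uw$, because $uw\sim sw$. Item~2, applied to $uw$, shows
that $d$ is not vulnerable.
\end{proof}

\begin{lemma}
\label{lem:short}
Let $f$ be invariant under permutations and without data peeking. Then
$\fequiv$ has finite index iff there is an $\ell$ such that every data
word is $\sim$-equivalent to a data word of length at most $\ell$.
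\end{lemma}
\begin{proof}
If the index is finite, choose a representative of each class and let
$\ell$ bound their lengths. Every word is $\sim$-equivalent to a permuted
representative.

Conversely, choose for each $u$ a word $s_u\sim u$ of length at most
$\ell$. By Corollary~\ref{cor:ifl}, $\aifl(u)$ has at most $\ell$
entries. So, up to permutation, there are finitely many pairs
$(s_u,\aifl(u))$. If $\pi$ maps the pair of $u_2$ to the pair of $u_1$,
then $u_1\sim s_{u_1}=\pi(s_{u_2})\sim\pi(u_2)$ and
$\aifl(u_1)=\aifl(\pi(u_2))$. Thus $u_1\fequiv u_2$.
\end{proof}

We can now state the theorem.

\begin{theorem}[Praveen \cite{Praveen2020}]
\label{thm:main}
For a transduction $f$, there is a SSRT implementing $f$ if and only if
\textup{(1)} $f$ is invariant under permutations, \textup{(2)} $f$ is
without data peeking, \textup{(3)} $f$ has linear blow up, and
\textup{(4)} $\fequiv$ has finite index.
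\end{theorem}

\section{From a Transduction to a SSRT}
\label{sec:reverse}

Throughout this section, $f$ has the four properties of
Theorem~\ref{thm:main}, $K$ is its blow up constant and $\ell$ is given
by Lemma~\ref{lem:short}. Fix a set $N\subseteq D$ of $\ell+1$ values,
called \emph{names}, and let $A=\Sigma\times N$. We reduce arbitrary
inputs to inputs over the finite alphabet $A$, and then compute $f$ on
$A^*$. For $u\in A^*$, let $[u]$ be its $\sim$-class within $A^*$.

\begin{lemma}
\label{lem:finite}
\begin{enumerate}
\item There are finitely many classes $[u]$. For each, there is a name
  $\free([u])$ that is forgettable in all its words.
\item There is a finite set $T\subseteq A^*$ containing $\epsilon$, and
  for each $v\in A^*$ a word $\overline{v}\in T$, such that
  $\pre_u(v)=\pre_u(\overline{v})$ for all $u\in A^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ Let $u\in A^*$, and take $s\sim u$ with $|s|\le\ell$. Some name is
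missing from $s$, and it is forgettable in every word of $[u]$. Next, fix
a set $C$ of $\ell$ values outside $N$. Some permutation that fixes every
name, and hence $u$, moves all values of $s$ into $N\cup C$. So $u$ is
equivalent to one of the finitely many words of length at most $\ell$
over $\Sigma\times(N\cup C)$.

2.\ For fixed $u$, the word $\pre_u(v)$ has at most $K|u|$ triples, their
values and origins come from $u$, and no two $\ri$s are adjacent. So it
takes finitely many values as $v$ varies. Let $u_1,\dots,u_p$ represent
the classes from item~1. The map
$v\mapsto(\pre_{u_1}(v),\dots,\pre_{u_p}(v))$ has finite range on $A^*$.
Let $T$ contain one preimage of each value, with $\epsilon$ among them,
and let $\overline{v}\in T$ have the same image as $v$. By (b), the
equality $\pre_{u_j}(v)=\pre_{u_j}(\overline{v})$ extends to all
$u\in[u_j]$.
\end{proof}

\paragraph*{Replacing data values by names}
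We keep one register per name. A value that is already in a register
gets the name of that register. Any other value takes over a name that
can be forgotten.

\begin{construction}
\label{con:naming}
Take registers $r_n$ for $n\in N$, initially undefined. For an input
$w=(\sigma_1,d_1)\cdots(\sigma_k,d_k)$, define
$\hat w=(\sigma_1,n_1)\cdots(\sigma_k,n_k)\in A^*$ from left to right.
At step $i$, if some $r_n$ contains $d_i$, put $n_i=n$. Otherwise put
$n_i=\free([\hat w[1,i-1]])$ and store $d_i$ in $r_{n_i}$. Let
$\rho_i(n)$ be the content of $r_n$ after step $i$.
\end{construction}

The defined registers always hold distinct values, so $n_i$ is well
defined. Also, $\rho_i(n)$ is defined iff $n$ occurs in $\hat w[1,i]$. In
Example~\ref{ex:running}, two names $n,n'$ suffice, and a word with
values $d_1d_2d_3d_1$ becomes $n\,n'\,n'\,n$. The name $n'$ means $d_2$ at
position~2 and $d_3$ at position~3. Origins tell us which meaning is
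intended in the output.

\begin{lemma}
\label{lem:naming}
The output $f(w)$ is obtained from $f(\hat w)$ by replacing each triple
$(\gamma,n,o)$ by $(\gamma,\rho_o(n),o)$.
\end{lemma}
\begin{proof}
As there is no data peeking, each such $n$ occurs in $\hat w[1,o]$, so
$\rho_o(n)$ is defined. Permuting $w$ leaves $\hat w$ unchanged and
permutes $f(w)$ and the register contents. So we may assume that no name
occurs in $w$.

We define permutations $\tau_i$ and $\pi_i=\tau_1\circ\dots\circ\tau_i$,
with $\pi_0$ the identity, such that for each name $n$,
\[
  \pi_i(n)=\rho_i(n)\ \text{ if $\rho_i(n)$ is defined,}
  \qquad \pi_i(n)=n\ \text{ otherwise.}
\]
If $d_i$ is found in a register, let $\tau_i$ be the identity. If not,
then $d_i\notin\pi_{i-1}(N)$, so $e_i=\pi_{i-1}^{-1}(d_i)$ is not a name;
let $\tau_i$ exchange $n_i$ and $e_i$. In both cases $\pi_i(n_i)=d_i$,
and $\pi_i$ agrees with $\pi_{i-1}$ on the other names, as required.

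Put $w_i=\hat w[1,i]\cdot\pi_i^{-1}(w[i+1,k])$, so that $w_0=w$ and
$w_k=\hat w$. Let $u=\hat w[1,i-1]$ and $v=\pi_i^{-1}(w[i,k])$. Since
$\pi_i(n_i)=d_i$ and $\pi_{i-1}^{-1}=\tau_i\circ\pi_i^{-1}$, we have
\[
  w_i=uv \qquad\text{and}\qquad w_{i-1}=u\,\tau_i(v).
\]
When $\tau_i$ is not the identity, $n_i$ is forgettable in $u$ and $e_i$
does not occur in $u$. By Lemma~\ref{lem:forget}, $f(w_{i-1})$ is
therefore obtained from $f(w_i)$ by applying $\tau_i$ to the triples with
origin at least $i$. On the way from $f(w_k)$ down to $f(w_0)$, a triple
$(\gamma,n,o)$ undergoes $\tau_o,\tau_{o-1},\dots,\tau_1$ in this order.
Its value becomes $\pi_o(n)=\rho_o(n)$.
\end{proof}

\paragraph*{Computing the output without copying}
It remains to compute $f$ on $A^*$. After reading $u$, we want to have
$\pre_u(t)$ at hand for every $t\in T$, since $\pre_u(\epsilon)=f(u)$.
Put
\[
  m=|T| \qquad\text{and}\qquad b=1+K\cdot\max_{t\in T}|t|.
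\]
For $t\in T$, the word $\pre_u(t)$ has at most $K|t|$ occurrences of
$\ri$, and hence at most $b$ left blocks.

For $a\in A$ and $t\in T$, let the \emph{pattern} $\pat([u],a,t)$ be
$f(\underline{u}\mid a\mid\underline{t})$ with the origins deleted. It is
a word over $(\Gamma\times N)\cup\{\lef,\ri\}$. It can be read off from
$\suf_u(at)$, so it depends on $u$ only through $[u]$. Its $\lef$s stand
for the left blocks of $\pre_u(at)=\pre_u(\overline{at})$. This gives the
following rule, as in \cite{Bojanczyk2014}.
\begin{quote}
$(\ast)$\quad $\pre_{ua}(t)$ is obtained from $\pat([u],a,t)$ by giving
each pair the origin $|u|+1$ and replacing the $j$th $\lef$ by the $j$th
left block of $\pre_u(\overline{at})$, for each $j$.
\end{quote}

Different $t$ may have the same $\overline{at}$, so keeping one variable
per left block would require copying. We let the words $\pre_u(t)$ share
variables instead. For example, if one suffix needs $xy$ and another
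needs $yx$, we record both words in the control state and leave $x$ and
$y$ alone. We concatenate them only when a single arrangement remains.

\begin{definition}
\label{def:layout}
A \emph{layout} is a family $W=(W_t)_{t\in T}$ of words made of variables
and the symbol $\ri$, such that:
\begin{enumerate}
\item[(L1)] no variable occurs twice in the same $W_t$;
\item[(L2)] for all $t,t'\in T$, possibly equal, there are at most $b$
  words of variables, each an infix of both $W_t$ and $W_{t'}$, that
  together contain all variables common to $W_t$ and $W_{t'}$. We call
  these words \emph{witnesses} for $(t,t')$.
\end{enumerate}
Let $\val$ assign a word of triples to each variable. The pair $(W,\val)$
\emph{represents} $u\in A^*$ if all variables of $W$ have nonempty
contents and $\val(W_t)=\pre_u(t)$ for all $t\in T$.
\end{definition}

A \emph{block} of $W_t$ is a maximal nonempty infix of variables. If
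$(W,\val)$ represents $u$, the blocks of $W_t$ evaluate to the left
blocks of $\pre_u(t)$. We use two operations on such a pair.

\begin{definition}
Suppose $(W,\val)$ represents $u$.
\begin{itemize}
\item \emph{Extending by $a\in A$.} For each $t$, form $W'_t$ from
  $\pat([u],a,t)$. Replace the $j$th $\lef$ by the $j$th block of
  $W_{\overline{at}}$, for each $j$. Replace each occurrence of a pair
  $(\gamma,n)$ by a new variable with content $(\gamma,n,|u|+1)$, used
  nowhere else in $W'$.
\item \emph{Merging.} Variables $x,y$ are \emph{inseparable} if $xy$ is
  an infix of some $W_t$, and of every $W_t$ that contains $x$ or $y$. To
  merge them, append the content of $y$ to that of $x$, and erase $y$
  from all the $W_t$.
\end{itemize}
A layout with no inseparable variables is \emph{reduced}.
\end{definition}

\begin{lemma}
\label{lem:ops}
Suppose $(W,\val)$ represents $u$. Extending by $a$ yields a layout that,
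with its contents, represents $ua$. Merging yields one that represents
$u$.
\end{lemma}
\begin{proof}
Consider the extension $W'$. By $(\ast)$, each $W'_t$ evaluates to
$\pre_{ua}(t)$. Its variables are nonempty, and (L1) holds because each
block of $W_{\overline{at}}$ is used once. For (L2) with $t=t'$, take the
blocks of $W'_t$. There are at most $b$, since they evaluate to the left
blocks of $\pre_{ua}(t)$. For $t\ne t'$, a variable common to $W'_t$ and
$W'_{t'}$ is not new, so it is common to $W_{\overline{at}}$ and
$W_{\overline{at'}}$. Take the old witnesses for
$(\overline{at},\overline{at'})$. Each lies inside a block of
$W_{\overline{at}}$ and inside a block of $W_{\overline{at'}}$, and these
blocks appear intact in $W'_t$ and $W'_{t'}$ respectively.

Merging changes no $\val(W_t)$ and preserves (L1). For (L2), erase $y$
from the witnesses as well.
\end{proof}

\begin{lemma}
\label{lem:count}
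A reduced layout has at most $2bm^2$ variables.
\end{lemma}
\begin{proof}
Fix $t$, and consider the witnesses for all pairs $(t,t')$. There are at
most $bm$ of them, and all are infixes of $W_t$. We claim that each
variable $x$ of $W_t$ either ends a witness, or is followed in $W_t$ by
the first variable of a witness. By (L1), $W_t$ then has at most $2bm$
variables, and summing over $t$ proves the lemma.

If $x$ is not followed by a variable in $W_t$, then the witness for
$(t,t)$ that contains $x$ ends with $x$. Otherwise $W_t$ has an infix
$xy$ with $y$ a variable. As the layout is reduced, some $W_{t'}$
contains $x$ or $y$ but not the infix $xy$. So some witness for $(t,t')$
contains $x$ or $y$ but not $xy$. This witness is an infix of $W_t$, where
$x$ and $y$ occur only once. Hence it ends with $x$ or begins with $y$.
\end{proof}

We now assemble a transducer $M$ over the finite alphabet $A$. It has no
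registers. Its updates are words over $X\cup(\Gamma\times N)$, and a pair
$(\gamma,n)$ evaluated at step $i$ yields the triple $(\gamma,n,i)$.

\begin{construction}
\label{con:M}
Fix a set $X$ of $2bm^2$ variables. The states of $M$ are pairs
$([u],W)$, where $W$ is a reduced layout over $X$; we keep only the
reachable ones. The initial state is $([\epsilon],W)$ with
$W_t=\pre_\epsilon(t)$, which is $\epsilon$ or $\ri$. The output function
maps $([u],W)$ to $W_\epsilon$.

On reading $a$ in the state $([u],W)$, extend by $a$ and merge until the
layout is reduced. This terminates, since each merge removes a variable.
Then rename the remaining variables injectively into $X$, which
Lemma~\ref{lem:count} allows, and call the result $W'$. All choices are
fixed in advance for each state and letter. The next state is
$([ua],W')$. Each variable of $W'$ has been formed by concatenating old
variables and pairs from the patterns, and the update assigns it this
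expression. The other variables of $X$ are assigned $\epsilon$.
\end{construction}

\begin{lemma}
\label{lem:M}
The transducer $M$ is well defined, finite and copyless, and its output
on each $u\in A^*$ is $f(u)$.
\end{lemma}
\begin{proof}
The initial layout represents $\epsilon$. By Lemma~\ref{lem:ops} and
induction, after reading $u$ the transducer is in a state $([u],W)$ whose
layout, with the current contents, represents $u$. So the next extension
is defined. The class $[ua]$ and the patterns depend only on $[u]$ and
$a$, and merging looks only at the layout. Hence the next state and the
update depend only on the current state and $a$.

There are finitely many classes $[u]$. There are also finitely many
reachable layouts, because $W_t$ has no repeated variable and no two
adjacent $\ri$s. Extending does not touch the contents of old variables,
and a merge moves the content of $y$ into $x$ and discards $y$. So each
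old variable occurs at most once in the whole update. Finally,
$W_\epsilon$ evaluates to $\pre_u(\epsilon)=f(u)$. It thus contains no
$\ri$, and by (L1) it repeats no variable.
\end{proof}

\begin{proof}[Proof of the reverse direction of Theorem~\ref{thm:main}]
We build a SSRT that, on input $w$, runs $M$ on $\hat w$. It has the
states, variables and output function of $M$, and the registers $r_n$ for
$n\in N$. For each state $([u],W)$ and each $\sigma\in\Sigma$, it has the
following transitions.
\begin{itemize}
\item For each $n\in N$, one with guard
  $r_n^{=}\wedge\bigwedge_{n'\ne n}r_{n'}^{\ne}$, which stores nothing.
\item One with guard $\bigwedge_{n'\in N}r_{n'}^{\ne}$, which stores the
  current value in $r_n$ for $n=\free([u])$.
\end{itemize}
In both cases, the next state and the update are those of $M$ on
$(\sigma,n)$, with each $(\gamma,n)$ changed to $(\gamma,\curr)$ and each
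$(\gamma,n')$ with $n'\ne n$ changed to $(\gamma,r_{n'})$. The guards are
mutually exclusive and the updates are copyless.

The registers evolve as in Construction~\ref{con:naming}. Whenever $M$
creates a triple $(\gamma,n',i)$, the SSRT creates
$(\gamma,\rho_i(n'),i)$. Here $\rho_i(n')$ is defined: the pair
$(\gamma,n')$ comes from a pattern, so $n'$ occurs in $\hat w[1,i]$ by the
absence of data peeking. By Lemmas~\ref{lem:M} and~\ref{lem:naming}, the
output is $f(w)$.
\end{proof}

\section{From a SSRT to the Four Properties}
\label{sec:forward}

Let $S$ be a SSRT that implements $f$. By Lemma~\ref{lem:short}, the main
task is to bound the information about a prefix that determines its
$\sim$-class.

Let $\val_u$ give the contents of the variables after $S$ reads $u$. To
treat the empty suffix like the others, we add a symbol $x_0$ with
$\val_u(x_0)=f(u)$ and regard it as one more variable. Let $Y$ be the
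finite set of words over $X\cup\{x_0\}$ in which no variable is repeated.

\begin{definition}
The \emph{profile} of $u$ consists of the state and the register contents
of $S$ after reading $u$, together with the relation
$\{(\chi,\chi')\in Y\times Y\mid\val_u(\chi)=\val_u(\chi')\}$.
\end{definition}

\begin{lemma}
\label{lem:profile}
Data words with the same profile are $\sim$-equivalent.
\end{lemma}
\begin{proof}
For $v\ne\epsilon$, run $S$ on $v$ from the state and registers reached
after $u$. Keep the initial content of each variable as a formal symbol,
and count origins from the start of $v$. The output is a word $H(v)$ of
variables and triples. No variable is repeated in it, since $S$ is
copyless. Put $H(\epsilon)=x_0$. In both cases, delete from $H(v)$ the
variables $x$ with $\val_u(x)=\epsilon$. The profile tells which these
are, as $\epsilon\in Y$. So $H(v)$ depends only on $v$ and the profile of
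$u$.

We get $f(uv)$ from $H(v)$ by adding $|u|$ to the origins and then
substituting $\val_u$. Each remaining variable becomes a nonempty word
of triples with origins in $u$. Therefore $\suf_u(v)$ is $H(v)$ with each
maximal nonempty infix of variables replaced by $\lef$. This proves (a).

For (b), replace each maximal nonempty infix of triples with origins
greater than $|w|$ in $H(wv)$ by $\ri$. Write the result as
$\chi_0c_1\chi_1\cdots c_k\chi_k$, where each $\chi_j\in Y$ may be empty
and each $c_j$ is a triple or $\ri$. Then $\pre_{uw}(v)$ is obtained by
adding $|u|$ to the origins of the $c_j$ and replacing each $\chi_j$ by
$\val_u(\chi_j)$. The triples so inserted have origins at most $|u|$,
which sets them apart from the $c_j$. Hence
$\pre_{uw}(v_1)=\pre_{uw}(v_2)$ iff the words for $v_1$ and $v_2$ have the
same sequence of $c_j$ and their corresponding $\chi_j$ have equal values
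under $\val_u$. The profile determines whether this is so.
\end{proof}

\begin{proof}[Proof of the forward direction of Theorem~\ref{thm:main}]
Guards test only equality. So permuting the input leaves the sequence of
transitions unchanged and permutes the contents of the registers and
variables, which gives (1). A triple with origin $i$ is created at step
$i$, or by the output function if $i$ is the last position. Its value is
the current one or comes from a register, which gives (2). Boundedly many
triples are created with each origin and none is ever duplicated, which
gives (3).

The profile of $\pi(u)$ is the profile of $u$ with $\pi$ applied to the
register contents. Up to permutation there are finitely many profiles.
Choose one word for each of those that occur, and let $\ell$ bound the
lengths of the chosen words. Every data word has the same profile as a
permuted chosen word, and is $\sim$-equivalent to it by
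Lemma~\ref{lem:profile}. Lemma~\ref{lem:short} now gives (4).
\end{proof}

\section{Future Work}

The first half of the proof of Lemma~\ref{lem:short} does not use
$\aifl$. So Theorem~\ref{thm:main} remains true if the condition on
influencing values is deleted from $\fequiv$. This may help in designing
a learning algorithm for SSRTs. Since $f$ is determined by its
restriction to $A^*$, a natural starting point is the algorithm of
\cite{Bojanczyk2014} for finite alphabets.

We have made no attempt to economize on states, registers or variables,
and we do not know whether the minimization criteria of \cite{BP2026} can
be adapted to SSRTs. Ordered data domains would need a new idea, because
the exchanges in Lemma~\ref{lem:forget} do not preserve an order.

\end{document}
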